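# A one-page proof of Knutson's Schubert calculus recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Knutson's recurrence for the equivariant Schubert structure constants of $G/B$ directly from the properties that characterize Schubert classes. The recurrence follows by multiplying out two identities. Both are proved by the same test: if either failed, a product of distinct positive roots would have a repeated factor. The proof uses no divided difference operators, no Andersen–Jantzen–Soergel/Billey formula and no induction on length.

## 1. The theorem and its history

Let $G$ be a complex reductive or Kac–Moody group, with Borel subgroup $B$, maximal torus $T$ and Weyl group $W$. Write $\ell$ for length and $<$ for Bruhat order. "Root" means real root. The reflection in a root $\beta$ is $r_\beta$, and the integer $\langle\alpha,\beta\rangle$ is defined by $r_\beta\alpha=\alpha-\langle\alpha,\beta\rangle\beta$. The covers of $w\in W$ are the elements $wr_\beta$ with $\beta$ in
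$$C(w)=\{\beta>0:\ \ell(wr_\beta)=\ell(w)+1\}.$$
Let $S_w\in H_T^*(G/B)$ be the Schubert class of $\overline{B_-wB}/B$. Define $c_{w,v}^u\in H_T^*(\mathrm{pt})$ by
$$S_wS_v=\sum_u c_{w,v}^u\,S_u .$$
The sum is finite for degree reasons.

**Theorem** (Knutson [Kn03, Theorem 2]). *Let $\alpha$ be a simple root and $r=r_\alpha$. If $ur>u$, $vr>v$ and $wr>w$, then*
$$c_{w,vr}^{u}=c_{wr,vr}^{ur}+c_{wr,v}^{u}-(w\alpha)\,c_{w,v}^{u}+\sum_{\beta\in C(w)\setminus\{\alpha\}}\langle\alpha,\beta\rangle\,c_{wr_\beta,v}^{u}.$$

For finite $W$, this recurrence and descent-cycling [Kn01] give an algorithm for every structure constant. The recurrence also underlies the signed puzzle rule of Pak and Robichaux [PR].

### Earlier proofs

Knutson's proof has four parts.

1. He defines left and right divided difference operators. He shows that the left ones preserve classes and commute with the right ones, and deduces that the right ones preserve classes. He then computes their action on Schubert classes.
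2. He quotes the Andersen–Jantzen–Soergel/Billey formula [AJS, Bi] and proves a uniqueness statement about subwords. Together these give the value of $S_w$ at each cover of $w$.
3. He deduces a Chevalley formula by expanding in the Schubert basis.
4. He applies the Leibniz rule.

The shortest alternative I know replaces parts 1–3 by two theorems of Kostant and Kumar: the action of divided differences on Schubert classes, and the equivariant Chevalley formula ([KK], [Ku, Chapter 11]). See [Ba] for this approach to the right action of $W$. The work then lies in the cited theorems. Their proofs use the braid relations in the nil-Hecke ring, its duality with the Schubert basis, and an induction that commutes a weight past a product of divided differences.

In related work, Goldin and Knutson [GK] obtain a recursion for the same constants from a closed formula proved with Bott–Samelson manifolds.

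### What is new

The contribution is the proof. Parts 1–3 are replaced by one short test (Lemma 1), applied twice (Lemma 2). We never need to show that a quotient of classes is a class. We never evaluate $S_w$ at a cover, or use that Schubert classes span the functions satisfying the GKM congruences. No result proved in [Kn03] is assumed, and neither is any form of the Chevalley formula.

The following ingredients are known.

- Lemma 1 is the usual minimal-support argument, as in [GZ, KT] and [Kn03, §2].
- The statements in Lemma 2 are classical. Identity (A) is equivalent to the divided difference rule of [BGG, KK], and (B) is a case of the equivariant Chevalley formula.
- Comparing the products of inversions at the two ends of an edge, modulo its label, comes from Guillemin–Zara [GZ], Goldin–Tolman [GT] and Sabatini–Tolman [ST]. See also Tymoczko's proof of the Chevalley–Monk formula [Ty].
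- The final multiplication is Knutson's part 4, written without operators.

## 2. Starting point

Let $R=H_T^*(\mathrm{pt};\mathbb Q)$. It is a polynomial ring containing the integral cohomology of a point, so rational coefficients lose nothing. We give roots degree $1$. Distinct positive roots are non-proportional linear forms, and $r_\gamma\lambda\equiv\lambda\pmod\gamma$ for every linear form $\lambda$.

**Inversions.** We use two textbook facts [H, §§5.6–5.8], [Ku, §1.3]. First, for $\beta>0$ we have $wr_\beta>w$ if and only if $w\beta>0$. Second, let $x=s_1\cdots s_n$ be a reduced word, with $s_i$ the reflection in the simple root $\alpha_i$. Then the roots
$$\gamma_i=s_1\cdots s_{i-1}\alpha_i\qquad(1\le i\le n)$$
are distinct, and they are exactly the positive roots $\gamma$ with $r_\gamma x<x$. We call them the *inversions* of $x$. Their product
$$P_x=\gamma_1\cdots\gamma_n$$
is therefore **squarefree** of degree $\ell(x)$. If $wr>w$, appending $r$ to a reduced word for $w$ gives $P_{wr}=(w\alpha)P_w$.

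**Schubert classes.** Call $f:W\to R$ a *GKM function* if
$$f(r_\gamma x)\equiv f(x)\pmod\gamma\qquad\text{for all }x\in W\text{ and all roots }\gamma.$$
These functions form an $R$-algebra under pointwise operations. We say that $f$ has *degree $d$* if all its nonzero values are homogeneous of degree $d$.

Restriction to the $T$-fixed points turns $S_w$ into a function on $W$. The only input from Schubert calculus is its standard description [A, KK], which is also the starting point of [Kn03, §2]:

> **(S)** $S_w$ is a GKM function of degree $\ell(w)$, with $S_w(w)=P_w$, and $S_w(x)=0$ unless $x\ge w$.

The equation defining $c_{w,v}^u$ holds pointwise. By (S) the functions $S_u$ are triangular, hence linearly independent over $R$. So we may work entirely with functions.

## 3. The proof

Fix the simple root $\alpha$ and $r=r_\alpha$. For a function $f$ on $W$, put
$$f'(x)=f(xr),\qquad\text{and let}\qquad L(x)=x\alpha .$$
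Then $L$ is a GKM function of degree $1$, it is nowhere zero, and $L'=-L$. If $f$ is a GKM function, so is $f'$, because left and right multiplication commute. Since $xr=r_{x\alpha}x$, every GKM function $f$ satisfies
$$x\alpha\ \text{ divides }\ f(xr)-f(x).\tag{1}$$

**Lemma 1.** *Let $g\ne0$ be a GKM function of degree $d$ that vanishes at all elements of length less than $d$. Then for some $x$ of length $d$, the value $g(x)$ is a nonzero rational multiple of $P_x$. In particular, $g(x)$ is squarefree.*

*Proof.* Take $x$ of minimal length with $g(x)\neq0$. For each inversion $\gamma$ of $x$ we have $g(x)\equiv g(r_\gamma x)=0\pmod\gamma$. So $P_x$ divides $g(x)$, and $d\le\ell(x)=\deg P_x\le d$. ∎

**Lemma 2.** *If $wr>w$, then*
$$S_{wr}'-S_{wr}=L\,S_w,\tag{A}$$
$$L\,S_w=(w\alpha)S_w-\sum_{\beta\in C(w)}\langle\alpha,\beta\rangle\,S_{wr_\beta}.\tag{B}$$

*Proof.* In either identity, let $g$ be the left side minus the right side. It is a GKM function of degree $\ell(w)+1$.

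By (S), every term vanishes at each $x\ne w$ with $\ell(x)\le\ell(w)$. At $x=w$, identity (A) reads $P_{wr}=(w\alpha)P_w$, and (B) reads $(w\alpha)P_w=(w\alpha)P_w$. So $g$ vanishes at all elements of length at most $\ell(w)$.

Suppose $g\ne0$, and take $x$ of length $\ell(w)+1$ as in Lemma 1. We reach a contradiction by finding a repeated factor of $g(x)$.

*Identity (A).* Here
$$g(x)=S_{wr}(xr)-S_{wr}(x)-(x\alpha)S_w(x),$$
which is divisible by $x\alpha$, by (1). Thus one of $\pm x\alpha$ is an inversion of $x$. This means $xr<x$, so $g(xr)=0$. Hence
$$g(x)=g(x)+g(xr)=(x\alpha)\bigl(S_w(xr)-S_w(x)\bigr).$$
By (1) again, $(x\alpha)^2$ divides $g(x)$.

*Identity (B).* Since $g(x)\neq0$, (S) gives $x\ge w$. So $x=wr_\beta=r_\gamma w$, where $\beta\in C(w)$ and $\gamma=w\beta>0$. As $x\alpha-w\alpha=-\langle\alpha,\beta\rangle\gamma$, we get
$$g(x)=\langle\alpha,\beta\rangle\bigl(P_x-\gamma\,S_w(x)\bigr).$$
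Choose a reduced word for $x$, with inversions $\gamma_1,\dots,\gamma_n$. Then $\gamma=\gamma_k$ for some $k$. Deleting the $k$th letter gives a word for $r_\gamma x=w$, which is reduced because it has $\ell(w)$ letters. Its inversions are
$$\gamma_1,\dots,\gamma_{k-1},\ r_\gamma\gamma_{k+1},\dots,r_\gamma\gamma_n .$$
Therefore
$$P_x/\gamma\equiv P_w=S_w(w)\equiv S_w(x)\pmod\gamma,$$
and $\gamma^2$ divides $g(x)$. ∎

**Proof of the Theorem.** Let $y<yr$. The map $f\mapsto f'$ negates both $S_{yr}'-S_{yr}$ and $L$, so (A) gives $S_y'=S_y$.

Put $F=S_{wr}S_{vr}$, and compute $F'-F$ in two ways. Expanding $F$ in Schubert classes and treating each term gives
$$F'-F=L\sum_{y<yr}c_{wr,vr}^{yr}\,S_y .$$
Applying (A) to the two factors of $F$ gives
$$F'-F=(S_{wr}+LS_w)(S_{vr}+LS_v)-S_{wr}S_{vr}.$$
Equate these and cancel the nowhere zero function $L$:
$$\sum_{y<yr}c_{wr,vr}^{yr}\,S_y=S_wS_{vr}+S_{wr}S_v+(LS_w)S_v .$$
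Substitute (B) and take the coefficient of $S_u$:
$$c_{wr,vr}^{ur}=c_{w,vr}^u+c_{wr,v}^u+(w\alpha)\,c_{w,v}^u-\sum_{\beta\in C(w)}\langle\alpha,\beta\rangle\,c_{wr_\beta,v}^u .$$
The term $\beta=\alpha$ of the sum is $2c_{wr,v}^u$. Separating it and solving for $c_{w,vr}^u$ gives the Theorem. ∎

## 4. The rest of Knutson's algorithm

The other ingredients of the algorithm in [Kn03, §1] follow at once.

**Descent-cycling** [Kn01]. Keep $ur>u$, $vr>v$ and $wr>w$. For $F=S_wS_v$ we have $F'-F=0$. For $F=S_{wr}S_v$ and for $F=S_wS_{vr}$ we have $F'-F=LS_wS_v$. Comparing coefficients as above gives
$$c_{w,v}^{ur}=0,\qquad c_{wr,v}^{ur}=c_{w,v}^{u}=c_{w,vr}^{ur}.$$

**The base case.** Let $W$ be finite, with longest element $w_0$. By (S), $S_{w_0}S_v=S_v(w_0)S_{w_0}$. To compute $S_v(w_0)$, start from $S_v(e)=\delta_{v,e}$ and follow a reduced word for $w_0$. At each simple reflection $r=r_\alpha$, identity (A) and its consequence $S_y'=S_y$ give
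$$S_v(xr)=\begin{cases}S_v(x)+(x\alpha)S_{vr}(x)&\text{if }vr<v,\\ S_v(x)&\text{if }vr>v.\end{cases}$$

**Ordinary cohomology.** Setting the equivariant parameters to zero in the Theorem removes the term $(w\alpha)c_{w,v}^u$ and gives the recurrence for $H^*(G/B)$.

## References

- [AJS] H. H. Andersen, J. C. Jantzen and W. Soergel, *Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$*, Astérisque 220 (1994).
- [A] A. Arabia, *Cohomologie $T$-équivariante de la variété de drapeaux d'un groupe de Kac–Moody*, Bull. Soc. Math. France 117 (1989).
- [Ba] M. Baszczak, *Action of Weyl group on equivariant K-theory of flag varieties*, arXiv:2405.17043.
- [BGG] I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, *Schubert cells and cohomology of the spaces $G/P$*, Russian Math. Surveys 28 (1973).
- [Bi] S. Billey, *Kostant polynomials and the cohomology ring for $G/B$*, Duke Math. J. 96 (1999).
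- [GK] R. Goldin and A. Knutson, *Schubert structure operators and $K_T^*(G/B)$*, arXiv:1909.05283.
- [GT] R. Goldin and S. Tolman, *Towards generalizing Schubert calculus in the symplectic category*, arXiv:0904.1245.
- [GZ] V. Guillemin and C. Zara, *Combinatorial formulas for products of Thom classes*, arXiv:math/0007166.
- [H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
- [Kn01] A. Knutson, *Descent-cycling in Schubert calculus*, Experiment. Math. 10 (2001).
- [Kn03] A. Knutson, *A Schubert calculus recurrence from the noncomplex $W$-action on $G/B$*, arXiv:math/0306304.
- [KT] A. Knutson and T. Tao, *Puzzles and (equivariant) cohomology of Grassmannians*, Duke Math. J. 119 (2003).
- [KK] B. Kostant and S. Kumar, *The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$*, Adv. Math. 62 (1986).
- [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
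- [PR] I. Pak and C. Robichaux, *Signed puzzles for Schubert coefficients*, arXiv:2504.17734.
- [ST] S. Sabatini and S. Tolman, *New techniques for obtaining Schubert-type formulas for Hamiltonian manifolds*, arXiv:1004.4543.
- [Ty] J. Tymoczko, *Permutation actions on equivariant cohomology*, arXiv:0706.0460.
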